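# Rigidity of the Cauchy–Riemann equations without fixing the tableau

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKay proved that a proper first-order system in at least two complex variables, whose tableau is everywhere that of the Cauchy–Riemann equations, comes from a complex structure. We replace his closed condition on the tableau by involutivity together with open conditions on a single fibre. In particular, every deformation of the Cauchy–Riemann equations through proper involutive systems is a deformation of complex structure. In complex codimension at least two the Cauchy–Riemann tableau has nontrivial involutive deformations, and these results fail without properness.

## 1. Introduction

### Definitions

Fix $n\ge2$ and $d\ge1$, and put $m=n+d$. Let $M$ be a connected smooth manifold of dimension $2m$.

A *system* is a smooth immersion $\iota:E\to \mathrm{Gr}(2n,TM)$ such that $\pi:E\to M$ is a surjective submersion with fibres of dimension $2nd$. Its solutions are the submanifolds whose tangent planes lie in $\iota(E)$. The basic example is
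$$\partial w/\partial\bar z=F(z,w,\partial w/\partial z),\qquad z\in\mathbb C^n,\ w\in\mathbb C^d,\tag{1}$$
with $F$ smooth. The system is *proper* if $\pi$ is a fibre bundle with compact connected fibres.

A fibre is an immersion $f:X\to\mathrm{Gr}(2n,V)$, where $V=T_yM$. It carries the vector bundles $P_x=f(x)$ and $Q_x=V/P_x$. Its *tableau* at $x$ is
$$A_x=df(T_xX)\subset\operatorname{Hom}(P_x,Q_x).$$

The prolongation of a tableau $A$ is $A^{(1)}=(A\otimes P^*)\cap(Q\otimes S^2P^*)$. For every basis $e_i$ of $P$, Cartan's inequality [1] says
$$\dim A^{(1)}\le\sum_{j\ge0}\dim A_j,\qquad A_j=\{a\in A: a(e_1)=\dots=a(e_j)=0\}.$$
The tableau is *involutive* if equality holds for some basis.

The system is *torsion-free* if each $e\in E$ represents the tangent plane of a germ of submanifold whose Gauss lift is tangent there to $d\iota(T_eE)$. The system is *involutive* if it is torsion-free and all its tableaux are involutive. This is Cartan's usual condition for unobstructed formal solvability.

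For a complex structure $J$ on $V$, let $\mathrm{Gr}_J\subset \mathrm{Gr}(2n,V)$ be the set of $J$-invariant planes. A fibre is *standard* if $f$ is an embedding onto some $\mathrm{Gr}_J$. We call $E$ a *Cauchy–Riemann system* if, locally on $M$, the map $\iota$ is an embedding onto the bundle of complex $n$-planes of an integrable complex structure. That structure is unique up to sign (§7). A *Cauchy–Riemann tableau* is one of the form $\operatorname{Hom}_{\mathbb C}(P,Q)$ for some complex structures on $P$ and $Q$.

### Previous results

The problem is whether Gromov's theory of pseudoholomorphic curves [3] has higher-dimensional analogues. The strongest results I know are the following.

* **McKay [7].** A proper torsion-free system, all of whose tableaux are Cauchy–Riemann, is a Cauchy–Riemann system. For $d\ge2$ the corresponding local statement holds without properness.
* **Kruglikov [5].** If every complex $n$-plane of an almost complex manifold is tangent to a pseudoholomorphic 2-jet of submanifold, then the structure is integrable. Refinements in real dimension six are in [6].

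In both results the tableau is exactly Cauchy–Riemann at every point.

### New results

A fibre is *elliptic* if no tableau contains a real map of rank one.

A fibre is *Beltrami* if the bundles $P$ and $Q$ are equipped with continuous complex structures and Hermitian metrics such that
$$|a''|<|a'|\qquad\text{for all }x\in X,\ 0\neq a\in A_x.\tag{2}$$
Here $a'$ and $a''$ are the complex-linear and antilinear parts of $a$, and the norms are Hilbert–Schmidt norms. For equation (1), with the coordinate Hermitian structures, (2) says $\|D_pF\|<1$, where $p=\partial w/\partial z$. McKay's hypothesis requires $D_pF=0$ at each point in suitable coordinates.

A fibre is *tame* if there is a symplectic form $\omega$ on $V$, nondegenerate on every $P_x$, such that
$$\sum_\mu\omega\big(a(e_\mu),a(e_\mu')\big)>0\qquad\text{for all }x\in X,\ 0\ne a\in A_x.\tag{3}$$
Here $e_\mu,e'_\mu$ is a symplectic basis of $P_x$, and $Q_x$ is identified with the $\omega$-complement of $P_x$. Tameness of a compact fibre is a $C^1$-open condition, and standard fibres are tame.

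**Theorem A.** *Let $n\ge2$, and let $E$ be a proper involutive system. Suppose that a single fibre $f:X\to\mathrm{Gr}(2n,V)$ satisfies one of the following conditions.*

* *(a) It is Beltrami, and $c_1(P)+c_1(Q)=0$ in $H^2(X;\mathbb R)$.*
* *(b) It is Beltrami, and $f$ is homotopic to a standard embedding of $X$.*
* *(c) It is tame.*
* *(d) It is elliptic, and $d=1$.*
* *(e) Its tableaux are Cauchy–Riemann.*

*Then $E$ is a Cauchy–Riemann system.*

**Theorem B.** *Let $n\ge2$. Let $\iota_t:E\to\mathrm{Gr}(2n,TM)$, $0\le t\le1$, be proper involutive systems with the same projection $\pi$, depending continuously on $t$ in the local $C^1$ topology. If $\iota_0$ is a Cauchy–Riemann system, then so is every $\iota_t$.*

Theorem B does not even assume ellipticity. Case (e) of Theorem A contains McKay's theorem on proper systems, which we reprove. The main new statements are (a)–(c) and Theorem B for $d\ge2$. They do not reduce to McKay's theorem by pointwise linear algebra, because for $d\ge2$ there are infinite-dimensional families of non-proper involutive Beltrami systems whose tableaux are not Cauchy–Riemann (§8).

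For a Beltrami system, the formal 2-jets of solutions over a point of $E$ form an empty set or an affine space of dimension at most $dn(n+1)$. Involutivity means that this maximum is attained everywhere (see Lemma 1 and the proof of Lemma 8). So under (a), (b) or (c), only complex geometry has as many 2-jets of solutions as complex geometry.

Section 8 shows that properness, involutivity of the tableaux, and $n\ge2$ are all needed, and that (d) fails for $d=2$. I do not know whether the Chern class condition in (a) is automatic when $d\geq2$.

The proof has two main steps. First, involutivity makes the fibre a complex manifold, holomorphically immersed in a Grassmannian of $V_{\mathbb C}$ (§§2–3). Second, an adjoint line bundle on the fibre is globally generated, and its triviality forces the fibre to be standard (§4).

## 2. Algebra of tableaux

In this section $P$ and $Q$ are complex vector spaces of dimensions $2n$ and $c$, and $A\subset Q\otimes P^*$ is a complex subspace. Its *characteristic cone* is the algebraic cone
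$$\Xi(A)=\{\xi\in P^*: q\otimes\xi\in A\text{ for some }q\ne0\}.$$
An $n$-dimensional subspace $D\subset P$ is *free* if restriction $A\to\operatorname{Hom}(D,Q)$ is bijective. We call $A$ *full* if it is involutive and has a free subspace. We apply these terms to real tableaux by complexifying, which does not affect involutivity.

Suppose $D$ is free. Extend a basis $e_1,\dots,e_n$ of $D$ to a basis of $P$. Write $\xi_i=\xi(e_i)$ and $\xi'=(\xi_1,\dots,\xi_n)$. Then $A$ is given by equations
$$a(e_{n+\alpha})=\sum_{\mu=1}^n B^\mu_\alpha\, a(e_\mu),\qquad B^\mu_\alpha\in\operatorname{End}Q,\quad 1\le\alpha\le n.$$
Put $B_\alpha(\xi')=\sum_\mu\xi_\mu B_\alpha^\mu$. Then
$$q\otimes\xi\in A\iff B_\alpha(\xi')q=\xi_{n+\alpha}\,q\ \text{ for all }\alpha.\tag{4}$$

The first lemma is a standard special case of Guillemin's normal form; see [1, 8].

**Lemma 1.** *If $A$ has a free subspace, then $\dim A^{(1)}\le cn(n+1)/2$. The following are equivalent: equality holds; $A$ is involutive; the $B_\alpha(\xi')$ commute for each $\xi'$.*

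*Proof.* For every basis, $\dim A_j\ge c\max(n-j,0)$, with equality for the basis above. This gives the bound and the first equivalence.

An element $h\in A^{(1)}$ is determined by the values $h_{\mu\nu}=h(e_\mu,e_\nu)$ with $\mu,\nu\le n$, through
$$h(e_{n+\alpha},e_\nu)=\sum_\mu B_\alpha^\mu h_{\mu\nu},\qquad h(e_{n+\alpha},e_{n+\beta})=\sum_{\mu,\nu} B^\mu_\alpha B^\nu_\beta h_{\mu\nu}.$$
A symmetric array $h_{\mu\nu}$ extends to an element of $A^{(1)}$ exactly when the last expression is symmetric in $\alpha,\beta$. The arrays $\xi_\mu\xi_\nu q$ span all symmetric arrays. This gives the second equivalence. ∎

Let $A$ be full. Make $N(A)=Q^*\otimes\mathbb C[\xi']$ a graded module over $\operatorname{Sym}P=\mathbb C[\xi]$ by letting $\xi_{n+\alpha}$ act as the transpose of $B_\alpha(\xi')$. Then $N_0=Q^*$ and $N_1=A^*$, and
$$(vu)(a)=u(a(v))\qquad(v\in P,\ u\in Q^*,\ a\in A).\tag{5}$$
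By (4), the support of $N(A)$ is $\Xi(A)$. Since $N(A)$ is finite and free over $\mathbb C[\xi']$, it is Cohen–Macaulay of dimension $n$, with Hilbert series $c/(1-t)^n$.

**Lemma 2.** *Let $A$ be full, and let $\Lambda\subset P^*$ be a subspace with $\Lambda\cap\Xi(A)=0$. Then $A\cap(Q\otimes\Lambda)=0$.*

*Proof.* The linear forms in $\Lambda^\perp\subset P$ have no common zero on $\Xi(A)\setminus0$. So $n$ generic ones form a system of parameters for $N(A)$, and hence a regular sequence [2, §2.1]. The quotient by them has Hilbert series $c$. Therefore $A^*=N_1=\Lambda^\perp N_0$. By (5), all of $A^*$ then vanishes on $A\cap(Q\otimes\Lambda)$. ∎

**Lemma 3.** *Let $A$ be full. Suppose $\Xi(A)=\Xi^+\cup\Xi^-$, where $\Xi^\pm$ are nonzero closed complex cones meeting only at $0$. Then there is a unique decomposition $Q=Q^+\oplus Q^-$ such that*
$$A=A^+\oplus A^-,\qquad A^\pm\subset Q^\pm\otimes P^*,\qquad \Xi(A^\pm)=\Xi^\pm.$$
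*Both $A^\pm$ are full. If $A$ depends smoothly on parameters, and $\Xi^\pm$ are closed jointly in the parameters and $\xi$, then $Q^\pm$ depend smoothly on the parameters.*

*Proof.* For $\xi'\ne0$, decompose $Q$ into joint generalized eigenspaces of the $B_\alpha(\xi')$. Let $\Pi(\xi')$ be the projection onto those whose eigenvalue $\lambda$ satisfies $(\xi',\lambda)\in\Xi^+$, along the others.

Near a given $\xi_0'\neq0$, choose a linear combination $B$ of the $B_\alpha$ that separates the joint eigenvalues at $\xi'_0$. Since $\Xi^\pm$ are closed, near $\xi_0'$ we have
$$\Pi(\xi')=\frac1{2\pi i}\oint(z-B(\xi'))^{-1}dz$$
for a fixed union of small circles. Thus $\Pi$ is holomorphic. It is homogeneous of degree zero, so it descends to $\mathbb{CP}^{n-1}$ and is constant.

Hence $\Pi$ commutes with every $B_\alpha^\mu$. Its image and kernel give the decomposition, and $A^\pm$ are full by Lemma 1. Any decomposition as in the statement is preserved by the $B^\mu_\alpha$, so by (4) it is this one. The integral formula also gives smooth dependence on parameters. ∎

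The next lemma is the key step. It uses $n\ge2$.

**Lemma 4.** *In the situation of Lemma 3, let $\beta:A^-\to\operatorname{Hom}(Q^-,Q^+)$ be linear, and suppose that*
$$\beta(a)\circ b-\beta(b)\circ a\in A^+\qquad\text{for all }a,b\in A^-.$$
*Then $\beta=0$.*

*Proof.* Call $(\xi,\zeta)\in\Xi^-\times\Xi^-$ *good* if $\xi$ and $\zeta$ are independent and their span meets $\Xi^+$ only at $0$. Call it *bad* otherwise.

Fix $0\ne\xi\in\Xi^-$. The affine algebraic set
$$Z_\xi=\{\zeta\in\Xi^-:\xi+\zeta\in\Xi^+\}$$
is bounded, since an unbounded sequence would have a limiting direction in $\Xi^+\cap\Xi^-$. So $Z_\xi$ is finite. If $(\xi,\zeta)$ is bad, then $\zeta$ is a multiple of $\xi$ or of an element of $Z_\xi$. The bad pairs therefore form a constructible set of dimension at most $n+1<2n$. Consequently some nonzero polynomial $\varphi(\xi',\zeta')$ vanishes on all bad pairs.

Let $R=(Q^+\otimes P^*)/A^+$. Define $\sigma(\xi):Q^+\to R$ by $\sigma(\xi)q=[q\otimes\xi]$. By Lemma 2, the matrix of linear forms
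$$\Sigma=(\sigma(\zeta),-\sigma(\xi)):Q^+\oplus Q^+\to R$$
is injective at every good pair.

Put $N=N(A^-)$. The $\mathbb C[\xi,\zeta]$-module $N\otimes_{\mathbb C}N$ has support $\Xi^-\times\Xi^-$ and is free over $\mathbb C[\xi',\zeta']$. Regard $\beta$ as an element of $N_1\otimes N_0\otimes Q^+$. Let $\tilde\beta\in N_0\otimes N_1\otimes Q^+$ be obtained by exchanging the first two factors.

By (5), the element $\sigma(\zeta)\beta\in N_1\otimes N_1\otimes R$ is the bilinear map $(a,b)\mapsto[\beta(a)\circ b]$. Likewise $\sigma(\xi)\tilde\beta$ is $(a,b)\mapsto[\beta(b)\circ a]$. So the hypothesis says that $\Sigma$ annihilates the pair $(\beta,\tilde\beta)$.

By Cramer's rule, the ideal $I$ of minors of $\Sigma$ of size $2\dim Q^+$ annihilates $\beta$. So does $\operatorname{Ann}(N\otimes N)$. Every common zero of these two ideals is a bad pair. By the Nullstellensatz, $\varphi^k\beta=0$ for some $k$. Freeness over $\mathbb C[\xi',\zeta']$ gives $\beta=0$. ∎

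## 3. The complex structure of a fibre

In §§3–6, $X$ is a compact connected manifold of dimension $2nd$, $V$ has dimension $2m$, and $f:X\to\mathrm{Gr}(2n,V)$ is a smooth immersion. We identify $T_xX$ with $A_x$.

Call $f$ *split* if its tableaux are full and the union of their characteristic cones in the bundle $P^*_{\mathbb C}$ is written as $\Xi^+\cup\Xi^-$, where:

* $\Xi^\pm$ are closed and invariant under complex scalars;
* they meet only in the zero section;
* complex conjugation exchanges them.

Lemma 3 then gives smooth decompositions
$$Q_{\mathbb C}=Q^+\oplus Q^-,\qquad T_{\mathbb C}X=A^+\oplus A^-.$$
By uniqueness, conjugation exchanges the summands. So $Q^\pm$ have rank $d$.

Let $K_x\subset V_{\mathbb C}$ be the preimage of $Q_x^-$, so that $V_{\mathbb C}/K=Q^+$. Let $U_x\subset W:=V^*_{\mathbb C}$ be the annihilator of $K_x$. Then $U=(Q^+)^*$ and
$$U_x\oplus\overline{U_x}=(P_x^\perp)_{\mathbb C}.\tag{6}$$

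We write $a\cdot s$ for the derivative of a vector-valued function $s$ along a complex vector field $a$. For a section $p$ of $P_{\mathbb C}$, the class of $a\cdot p$ modulo $P_{\mathbb C}$ is $a(p)$. Similarly, the derivative of $x\mapsto K_x$ is the tensor
$$\kappa(a)\in\operatorname{Hom}(K,Q^+),\qquad \kappa(a)k=a\cdot k\bmod K.$$
Its restriction to $P_{\mathbb C}$ is the component $a^+\in A^+$ of $a$.

**Proposition 5.** *If $f$ is split, then $X$ is a complex manifold with $T^{1,0}X=A^+$, and $x\mapsto U_x$ is a holomorphic immersion $X\to\mathrm{Gr}_{\mathbb C}(d,W)$. In particular $X$ is Kähler.*

*Proof.* For $a\in A^-$, the map $\kappa(a)$ vanishes on $P_{\mathbb C}$. It therefore induces $\beta(a)\in\operatorname{Hom}(Q^-,Q^+)$.

Take local sections $a,b$ of $A^-$ and $p$ of $P_{\mathbb C}$. Then $a\cdot p$ and $b\cdot p$ are sections of $K$. Reduce the identity
$$a\cdot(b\cdot p)-b\cdot(a\cdot p)=[a,b]\cdot p$$
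modulo $K$. This gives
$$\beta(a)\circ b-\beta(b)\circ a=[a,b]^+\in A^+.$$
By Lemma 4, $\kappa$ vanishes on $A^-$. It is injective on $A^+$.

So $x\mapsto K_x$ is an immersion whose differential is complex linear for the almost complex structure with $T^{1,0}X=A^+$. Locally its image is a submanifold with complex tangent spaces, hence a complex submanifold. Passing to annihilators gives the statement. ∎

**Lemma 6.** *Suppose $f$ is split and all $U_x$ lie in one $m$-dimensional subspace $W'\subset W$. Then $f$ is standard. The $U_x$ span $W'$, and $W'$ is the space of $(1,0)$-forms of a complex structure $J$ with $f(X)=\mathrm{Gr}_J$.*

*Proof.* The immersion $X\to\mathrm{Gr}_{\mathbb C}(d,W')$ is between compact connected manifolds of equal dimension, and its target is simply connected. So it is a diffeomorphism.

In particular every vector of $W'$ lies in some $U_x$. By (6), $W'$ contains no nonzero real vector. Thus $W=W'\oplus\overline{W'}$, which defines $J$. By (6), $P_x$ is the common kernel in $V$ of the forms in $U_x$. So $P_x$ runs exactly once through $\mathrm{Gr}_J$. ∎

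## 4. The adjoint line bundle

For split $f$, define the holomorphic line bundle
$$L=\det(T^{1,0}X)^*\otimes(\det Q^+)^{\otimes m}.$$
For $d=1$ this bundle appears in [7]. In that case the sections constructed below define the classical ramification divisors of linear projections.

**Proposition 7.** *The bundle $L$ is generated by global sections. If $c_1(L)=0$ in $H^2(X;\mathbb R)$, then the hypothesis of Lemma 6 holds, so $f$ is standard.*

*Proof.* Let $\rho:W\to\mathbb C^m$ be linear. Choose local holomorphic coordinates on $X$ and a holomorphic frame $u(x):\mathbb C^d\to U_x$. Put $Y=\rho\circ u$, an $m\times d$ matrix. Since $nd+d^2=md$, we can define $j_\rho(x)$ as the determinant of
$$T^{1,0}_xX\oplus\mathrm{Mat}_{d\times d}\to\mathrm{Mat}_{m\times d},\qquad(a,\gamma)\mapsto dY(a)+Y\gamma.$$
Replacing $u$ by $ug$ replaces this map by
$$(a,\gamma)\mapsto\Big(dY(a)+Y\big(dg(a)+g\gamma\big)g^{-1}\Big)g.$$
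Conjugation by $g$ has determinant one, so $j_\rho$ is multiplied by $(\det g)^m$. Hence $j_\rho$ is a global holomorphic section of $L$.

If $Y(x)$ is not injective, then $Y\gamma=0$ for some $\gamma\neq0$, so $j_\rho(x)=0$. It follows that $j_\rho(x)\ne0$ exactly when $\rho$ is injective on $U_x$ and the map $x\mapsto\rho(U_x)\in\mathrm{Gr}_{\mathbb C}(d,\mathbb C^m)$ is a local biholomorphism at $x$.

Given $x$, choose a free subspace $D\subset (P_x)_{\mathbb C}$ for $A_x^+$, and a complement $D'$ to $K_x$ in $V_{\mathbb C}$. Let $\rho$ be restriction of forms to $D'\oplus D$. The $D'$-block of $Y(x)$ is invertible, and its $D$-block is zero. Up to sign and transposition, the $D$-block of $dY(a)$ is $a|_D\in\operatorname{Hom}(D,Q^+)$. Since $D$ is free, $j_\rho(x)\ne0$. This proves global generation.

Now suppose $c_1(L)=0$, and choose $\rho$ with $j_\rho\not\equiv0$. A nonzero effective divisor on a compact Kähler manifold has nonzero real cohomology class. So $j_\rho$ vanishes nowhere. Then $x\mapsto\rho(U_x)$ is a covering of $\mathrm{Gr}_{\mathbb C}(d,\mathbb C^m)$, hence a biholomorphism.

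Under this biholomorphism, $\rho$ identifies $U$ with the tautological bundle $\mathcal S$. The inclusion $U\subset W$ becomes an element of
$$H^0(\mathcal S^*)\otimes W=\operatorname{Hom}(\mathbb C^m,W).$$
All $U_x$ lie in the image of this linear map, which has dimension at most $m$. ∎

## 5. Rigidity of a fibre

**Lemma 8.** *If $f$ is Beltrami and its tableaux are involutive, then $f$ is split. Moreover $Q^+\cong Q$ and $T^{1,0}X\cong\operatorname{Hom}_{\mathbb C}(P,Q)$ as topological complex vector bundles. Consequently*
$$c_1(L)=d\,\big(c_1(P)+c_1(Q)\big).\tag{7}$$

*Proof.* If $a\in A$ vanishes on the real span of a unitary basis of $P$, then $|a'|=|a''|$, so $a=0$. By dimension, this span is free. So $A$ is full.

Let $e_1,\dots,e_n$ be a unitary basis of $P^{1,0}$. Define Hermitian forms on $Q_{\mathbb C}$, $P^*_{\mathbb C}$ and $\operatorname{Hom}(P_{\mathbb C},Q_{\mathbb C})$ by
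$$h(q)=|q^{1,0}|^2-|q^{0,1}|^2,\qquad g(\xi)=\sum_\mu\big(|\xi(e_\mu)|^2-|\xi(\bar e_\mu)|^2\big),$$
$$H(a)=\sum_\mu\big(h(a(e_\mu))-h(a(\bar e_\mu))\big).$$
The form $H$ is invariant under conjugation. On real maps it is a positive multiple of $|a'|^2-|a''|^2$. So $H$ is positive definite on $A_{\mathbb C}$.

Since $H(q\otimes\xi)=h(q)g(\xi)$, the form $g$ does not vanish on any nonzero characteristic covector. Conjugation reverses the sign of $g$. So the sign of $g$ defines a splitting $\Xi^\pm$.

The form $g$ is negative definite on the annihilator of $P^{1,0}$. By Lemma 2 and a dimension count, $P^{1,0}$ is free for $A^+$. That is, $A^+\cong\operatorname{Hom}(P^{1,0},Q^+)$.

It remains to show that $h$ is positive definite on $Q^+$, for then the projection $Q^+\to Q^{1,0}$ is an isomorphism. Use the normal form of §2 for $A^+$, with $e_{n+\alpha}=\bar e_\alpha$, and put $B_\alpha=B^1_\alpha$. These operators commute. Each joint eigenvalue $\lambda\in\mathbb C^n$ satisfies $|\lambda|<1$, because $g>0$ on $\Xi^+\setminus0$.

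Consider the operator on sesquilinear forms on $Q^+$ given by
$$(Tk)(q,r)=\sum_\alpha k(B_\alpha q,B_\alpha r).$$
Triangularize the $B_\alpha$ simultaneously. The eigenvalues of $T$ are then seen to be the numbers $\sum_\alpha\lambda_\alpha\bar\nu_\alpha$, where $\lambda,\nu$ are joint eigenvalues. So $T$ has spectral radius less than one.

For $0\neq q\in Q^+$, let $a\in A^+$ satisfy $a(e_1)=q$ and $a(e_\mu)=0$ for $2\le\mu\le n$. Then $(h-Th)(q)=H(a)>0$. Since $T$ preserves semipositivity,
$$h=\sum_{j\ge0}T^j(h-Th)$$
is positive definite on $Q^+$.

Finally, $c_1(T^{1,0}X)=n\,c_1(Q)-d\,c_1(P)$, which gives (7). ∎

**Proposition 9.** *If the tableaux of $f$ are involutive and one of the conditions (a)–(e) holds, then $f$ is standard.*

*Proof.* **(a)** Combine (7) with Proposition 7.

**(b)** By (2), the map $a\mapsto a'$ is an isomorphism of real bundles $TX\cong\operatorname{Hom}_{\mathbb C}(P,Q)$. For a complex bundle, $p_1=2\,\mathrm{ch}_2$ in real cohomology. Hence
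$$2c_1(P)c_1(Q)=d\,p_1(P)+n\,p_1(Q)-p_1(TX).$$
The same formula holds for the bundles $P_0,Q_0$ of a standard embedding homotopic to $f$. The right side depends only on the underlying real bundles, so it is the same in both cases.

The group $H^2(X;\mathbb Z)$ is infinite cyclic, generated by $s=c_1(Q_0)=-c_1(P_0)$. Also $s^2\ne0$ in real cohomology, since $nd\ge2$. Write $c_1(P)=ks$ and $c_1(Q)=ls$ with $k,l\in\mathbb Z$. Then $kl=-1$, so $k+l=0$ and (a) applies.

**(c)** Give the symplectic bundles $P$ and $Q$ compatible Hermitian structures. The left side of (3) is then $|a'|^2-|a''|^2$, so $f$ is Beltrami. The symplectic bundle $P\oplus Q$ is trivial, so $c_1(P)+c_1(Q)=0$ and (a) applies.

**(d)** We use a great circle fibration, an idea taken from [7]. Consider the map
$$Q^*\setminus0\to V^*\setminus0,\qquad (x,\eta)\mapsto\eta.$$
Modulo the fibre directions, its derivative is $a\mapsto-\eta\circ a\in P^*$. If $\eta\circ a=0$, then $a$ has rank at most one, so $a=0$. Hence the circle bundle of $Q^*$ covers $S^{2n+1}$, and so is diffeomorphic to it. It follows that $X$ is simply connected and $Q$ is orientable. By the Gysin sequence, the $n$th power of the Euler class $e(Q)$ generates $H^{2n}(X;\mathbb Z)$.

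In an oriented basis $q_1,q_2$ of $Q_x$, ellipticity gives
$$A_x=\{q_1\otimes\eta+q_2\otimes(\eta\circ B):\eta\in P_x^*\},$$
where $B\in\operatorname{End}P_x$ has no real eigenvalue.

Choose $D\subset P_x$ maximal subject to $D\cap BD=0$, and put $R=D\oplus BD$. Suppose $R\ne P_x$. Then $\dim P_x/R\ge2$, and by maximality $v$ and $Bv$ are dependent modulo $R$ for every $v$. A linear map that is pointwise dependent on a map of rank at least two is a scalar multiple of it. So $(B-\lambda)P_x\subset R$ for some real $\lambda$, which is impossible. Thus $R=P_x$. Hence $D$ is free and $A_x$ is full.

The complex rank-one elements of the tableau are $(q_1+\lambda q_2)\otimes\xi$ with $\xi\circ B=\lambda\xi$. The sign of $\operatorname{Im}\lambda$ does not depend on the oriented basis, and it defines a splitting.

Now $c_1(Q^+)=\pm e(Q)$, and $Q^+$ is the pullback of $\mathcal O(1)$ under the holomorphic immersion $X\to\mathbb P(W)$ of Proposition 5. The image therefore has degree one, so it is a linear $\mathbb{CP}^n$. Lemma 6 applies.

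**(e)** By (d) we may assume $d\ge2$. The tableaux are full, and each characteristic cone is a pair of complementary conjugate subspaces. After passing to a connected cover of degree at most two, $f$ is split. It suffices to treat this cover: if it is standard, it maps injectively to the Grassmannian, so the cover is trivial.

We have $P_{\mathbb C}=P^+\oplus P^-$ and $A^\pm=\operatorname{Hom}(P_{\mathbb C}/P^\mp,Q^\pm)$. Let $K'\subset K$ be the common kernel of all $\kappa(a)$. Then $K'\cap P_{\mathbb C}=P^-$.

Take sections $a$ of $A^+$, $b$ of $A^-$ and $p$ of $P^-$. Then $a\cdot p\in P_{\mathbb C}$, so $b\cdot(a\cdot p)\in K$. Also $[a,b]\cdot p\in K$. Therefore $a\cdot(b\cdot p)\in K$. As $a$ is arbitrary, $b\cdot p\in K'$. These vectors span $K/P_{\mathbb C}$. So $K'$ is a subbundle of rank $m$, and $\kappa$ identifies $A^+$ with $\operatorname{Hom}(K/K',Q^+)$.

Let $k$ be a section of $K'$. Every derivative $a\cdot k$ lies in $K$; write $\psi(a)$ for its class in $K/K'$. Reducing the bracket identity for $k$ modulo $K$ gives
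$$\kappa(a)\psi(b)=\kappa(b)\psi(a)\qquad(a,b\in T_{\mathbb C}X).$$
Suppose $\kappa(b)$ has rank at most one. Since $d\ge2$, there is a line in $Q^+$ meeting its image only at $0$. Letting $\kappa(a)$ range over all maps into that line gives $\psi(b)=0$. Such vectors $b$ span $T_{\mathbb C}X$, so $K'$ is a constant subspace. Apply Lemma 6 with $W'=(K')^\perp$. ∎

## 6. Families of fibres

**Proposition 10.** *Let $f_t:X\to\mathrm{Gr}(2n,V)$ be smooth immersions with involutive tableaux, depending $C^1$-continuously on a point $t$ of a metric space. The set of $t$ for which $f_t$ is standard is open and closed.*

*Proof.* Standard immersions are tame, and tameness is open. So openness follows from Proposition 9(c).

For closedness, let $f_k\to f$ in $C^1$, where $f$ is an immersion and $f_k$ is an embedding onto $\mathrm{Gr}_{J_k}$. If a subsequence of $J_k$ converges to $J$, then $f$ is a local diffeomorphism into $\mathrm{Gr}_J$, and so is standard. It remains to exclude $\|J_k\|\to\infty$, for a fixed Euclidean metric on $V$.

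Every complex structure $J$ has an orthonormal basis $e_i,e_i'$ with
$$Je_i=\lambda_ie_i',\qquad\lambda_i\ge1,\qquad\lambda_1=\|J\|.$$
Indeed, $G=J^tJ$ satisfies $GJ=JG^{-1}=-J^t$. So an eigenvector $e$ of $G$ is orthogonal to $Je$, and the span of these two vectors is invariant under $J$ and $J^t$. Start with the largest eigenvalue and continue on the orthogonal complement.

After composing with orthogonal maps and passing to a subsequence, we may use the same basis for all $J_k$. Then $\varepsilon_k=(\lambda_1\lambda_2)^{-1/2}$ tends to zero.

Work in the chart $\operatorname{Hom}(P_0,P_0^\perp)$ of graphs over
$$P_0=\langle e_1',e_2',e_3,e_3',\dots,e_{n+1},e'_{n+1}\rangle,$$
where $P_0^\perp$ now denotes the orthogonal complement. Let $\delta$ be the quadratic function on this chart given by the determinant of the block $\langle e'_1,e'_2\rangle\to\langle e_1,e_2\rangle$.

Let $x_i,y_i$ be the basis dual to $e_i,e_i'$. The forms $\theta_i=\lambda_ix_i+\sqrt{-1}\,y_i$ have type $(1,0)$. The form
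$$\theta_1\wedge\theta_2\wedge x_3\wedge y_3\wedge\dots\wedge x_{n+1}\wedge y_{n+1}$$
has type $(n+1,n-1)$, so it vanishes on complex $n$-planes. Taking its real part shows that $\delta=\varepsilon_k^2$ on the part of $\mathrm{Gr}_{J_k}$ lying in the chart.

Define $z(\tau)$ by $e_1'\mapsto\tau e_2$ and $e_2'\mapsto-\tau^{-1}e_1$, with the other basis vectors of $P_0$ sent to zero. The graph of $\varepsilon_kz(\tau)$ is $J_k$-invariant, because
$$J_k(e_1'+\varepsilon_k\tau e_2)=\varepsilon_k\tau\lambda_2\,(e_2'-\varepsilon_k\tau^{-1}e_1).$$

The arc $\varepsilon_kz([1,2])$ has length tending to zero. The differentials $df_k$ are uniformly bounded below, so its preimage in $X$ also has length tending to zero. Along a subsequence, both endpoints of the preimage converge to one point $x$. The tangent spaces of $\mathrm{Gr}_{J_k}$ at both ends of the arc therefore converge to $df(T_xX)$.

The end $\tau=1$ gives $df(T_xX)\subset\ker d\delta_{z(1)}$. The end $\tau=2$ gives $\dot z(2)\in df(T_xX)$. But $d\delta_{z(1)}(\dot z(2))=3/4$, a contradiction. ∎

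## 7. Proofs of the theorems

*Proof of Theorem A.* One fibre is standard by Proposition 9. Trivialize $E$ and $TM$ locally. Proposition 10 and the connectedness of $M$ then show that every fibre is standard.

A standard fibre $\mathrm{Gr}_J$ has exactly two splittings. The corresponding spaces $U_x$ span the $(1,0)$-forms of $J$ and of $-J$ respectively. So the fibre determines $J$ up to sign.

We next choose $J$ smoothly near a point $y_0$. Extend a form taming the fibre over $y_0$ to a smooth 2-form. It tames all nearby fibres. By Lemmas 8 and 3, the resulting spaces $U_x$ depend smoothly on $x\in E$. Over each nearby $y$ they span the $m$-dimensional space $W'_y$ of Lemma 6. Choose a basis of $W'_{y_0}$ whose members each lie in some $U_x$. Extend these to sections of $U$ along local sections of $\pi$. This gives a smooth frame of $W'$, so $J$ is smooth.

Integrability now follows as in Kruglikov's criterion [5]; we include the argument. Let $P\subset T_yM$ be a complex $n$-plane. Since $E$ is torsion-free, $P$ is tangent to a submanifold $S$ for which the map $TS\to TM/TS$ induced by $J$ vanishes at $y$ together with its first derivatives.

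So if $u,v$ are vector fields tangent to $S$, then $Ju$ and $Jv$ have the same 1-jets along $S$ at $y$ as fields tangent to $S$. Hence the Nijenhuis tensor
$$N_J(u,v)=[Ju,Jv]-J[Ju,v]-J[u,Jv]-[u,v]$$
maps $P\times P$ into $P$.

Since $2\le n<m$, the complex $n$-planes containing two vectors $u,v$ intersect in their complex span. Thus $N_J(u,v)\wedge u\wedge v=0$ in $\Lambda^3_{\mathbb C}T_yM$. The tensor $N_J$ is antilinear in each argument. Treating $u,v,\bar u,\bar v$ as independent variables in this polynomial identity gives
$$N_J(u',v')\wedge u\wedge v=0\qquad\text{for all }u,v,u',v'.$$
As $m\ge3$, we get $N_J=0$. The Newlander–Nirenberg theorem completes the proof. ∎

Torsion-freeness was used only for integrability. Without it, the proof shows that $E$ is locally the system of complex $n$-planes of an almost complex structure.

*Proof of Theorem B.* Fix $y\in M$. By Proposition 10, the fibre of $\iota_t$ over $y$ is standard, hence tame, for every $t$. Apply Theorem A(c). ∎

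## 8. The hypotheses are needed

All the following systems are translation invariant. Every plane of such a system is itself a solution, so the systems are torsion-free.

**Properness.** Let $\Phi$ be any holomorphic map from a ball in $\mathrm{Mat}_{d\times n}(\mathbb C)$ to $\mathbb C^d$ with $\|d\Phi\|<1$. Consider
$$\frac{\partial w}{\partial\bar z^1}=\Phi\Big(\frac{\partial w}{\partial z}\Big),\qquad\frac{\partial w}{\partial\bar z^\alpha}=0\quad(2\le\alpha\le n).$$
This system is Beltrami, with contractible fibres. Its complexified tableau is the sum of a tableau $A^+$ and its conjugate, where $A^+$ has
$$B_1(\xi')=\sum_\mu\xi_\mu\,\partial\Phi/\partial p_\mu,\qquad B_\alpha=0\quad(\alpha\ge2).$$
By Lemma 1 each summand has prolongation of dimension $dn(n+1)/2$, and hence the system is involutive.

The cone $\Xi(A^+)$ is the hypersurface $\det(\xi_{n+1}-B_1(\xi'))=0$ in $\mathbb C^{n+1}$. For $d\ge2$ and general $\Phi$, however small, it is not a linear space, so the tableau is not Cauchy–Riemann. Thus McKay's local theorem for $n,d\ge2$ does not extend to involutive systems.

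**Involutivity and $n\ge2$.** Perturb $\mathrm{Gr}_J$ nontrivially inside a small ball, by a $C^1$-small amount. The result is tame. It is not standard, because the $\mathrm{Gr}_J$ are closed connected real-analytic submanifolds. So involutivity cannot be weakened to torsion-freeness, although that suffices in Kruglikov's almost complex setting. For $n=1$ these perturbed systems are involutive, since there is only one operator $B_\alpha$. So Theorem A(a)–(d) and Theorem B fail for curves.

**Ellipticity does not suffice for $d=2$.** The associative 3-planes in $\mathbb R^7$ and the Cayley 4-planes in $\mathbb R^8$ form compact connected manifolds of dimensions $8$ and $12$. Their tableaux are those of determined elliptic systems for four functions [4].

Take the direct sum of each associative plane with a fixed $\mathbb R$, and of each Cayley plane with a fixed $\mathbb R^2$. This gives proper elliptic systems on $\mathbb R^8$ and $\mathbb R^{10}$, with $(n,d)=(2,2)$ and $(3,2)$. A hyperplane in the original plane is free, and in an adapted basis only one $B_\alpha$ is nonzero. So both systems are involutive. Neither is a Cauchy–Riemann system, since in each of them all planes contain a fixed nonzero vector.

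## References

1. R. Bryant, S.-S. Chern, R. Gardner, H. Goldschmidt, P. Griffiths, *Exterior Differential Systems*, Springer, 1991.
2. W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.
3. M. Gromov, Pseudo holomorphic curves in symplectic manifolds, *Invent. Math.* 82 (1985), 307–347.
4. R. Harvey, H. B. Lawson, Calibrated geometries, *Acta Math.* 148 (1982), 47–157.
5. B. Kruglikov, Non-existence of higher-dimensional pseudoholomorphic submanifolds, *Manuscripta Math.* 111 (2003), 51–69.
6. B. Kruglikov, Invariants and submanifolds in almost complex geometry, arXiv:0712.3496.
7. B. McKay, Analogues of complex geometry, *J. London Math. Soc.* (2) 76 (2007), 16–40; arXiv:math/0107073.
8. A. D. Smith, Involutive tableaux, characteristic varieties, and rank-one varieties in the geometric study of PDEs, arXiv:1701.04930.
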